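\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\supp}{supp}
\newcommand{\MQ}{\mathcal{Q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the size bound for Stanley depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the inequality $\sdepth I\geq 1+\size I$ for arbitrary monomial ideals. It consists of one induction, in which a generator of highest degree is removed from an irreducible component. As a consequence we obtain the inequality $\sdepth S/I\geq \size I$ conjectured by Herzog, Popescu and Vladoiu.
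\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field, $X$ a set of $n$ variables, and $I$ a nonzero proper monomial ideal of $S=K[X]$. Denote by $h$ the height of the sum of all associated primes of $S/I$, and by $v$ the least number of these primes having the same sum. Lyubeznik \cite{L} defined $\size I=v+(n-h)-1$ and proved that $\depth I\geq 1+\size I$. The main theorem of Herzog, Popescu and Vladoiu \cite[Theorem 3.1]{HPV} is the analogue for Stanley depth,
\[
\sdepth I\geq 1+\size I.
\]

Their proof uses the method of splitting the variables, due to A.~Popescu \cite{AP} and D.~Popescu \cite{P1}. Y.-H.~Shen observed that the second assertion of \cite[Lemma 3.2]{HPV} can fail when $I$ is not squarefree, so that this proof covers only the squarefree case; see \cite{IZ,P2}. Ichim and Zarojanu \cite{IZ} extended the inequality to the ideals whose size behaves well under polarization. The only proof of the general case that we know is that of D.~Popescu \cite{P2}. He introduces a recursively defined invariant of ordered families of irreducible components, and bounds the Stanley depth of squarefree ideals in terms of it by splitting the variables. He then follows this invariant through each step of the polarization, using the theorem of Ichim, Katth\"an and Moyano-Fern\'andez \cite{IKM} on lcm-lattices.

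The proof given here treats all monomial ideals at once. It needs no polarization, and it uses nothing about Stanley depth except the definition. In Section~1 we write $1+\size I$ as a covering number. In Section~2 we prove the inequality, see Theorem~\ref{main}. The idea is to remove a generator $y^b$ of highest degree from an irreducible component of $I$. This gives a smaller ideal, to which induction applies. The monomials that are lost form finitely many slices, and in each of them the variable $y$ is free.

Some of the ingredients are familiar. Slicing along the variables of one component is the idea behind \cite{AP,P1,HPV}, and it is used with arbitrary exponents in \cite{F}. Lemma~\ref{cover}(c) below is a form of the first, correct, assertion of \cite[Lemma 3.2]{HPV}. That a variable becomes free beyond its highest exponent goes back to Janet \cite{J}, and highest exponents also guide the polarization arguments of \cite{IZ,P2}. The new step is to shrink a component by one generator, and to slice only the monomials which are lost.

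In Section~3 we deduce that $\sdepth S/I\geq\size I$. This was conjectured in \cite{HPV}, proved by Tang \cite{T} for squarefree ideals, and extended to further classes in \cite{F} and \cite{IZ}. To our knowledge the general case is new.

\section{Size as a covering number}

We call an ideal $Q\subset S$ \emph{irreducible} if it is generated by positive powers of distinct variables. These powers are \emph{the generators} of $Q$, and the set of these variables is denoted $\supp Q$. We admit $Q=0$, which has no generators. A monomial lies in $Q$ exactly when some generator divides it. Hence, for monomials $f$ and $g$ with no variable in common,
\begin{equation}\label{split}
fg\in Q\quad\Longleftrightarrow\quad f\in Q\ \text{ or }\ g\in Q.
\end{equation}
For $Y\subset X$, the ideal $Q\cap K[Y]$ of $K[Y]$ is irreducible, and its generators are those generators of $Q$ which lie in $K[Y]$. Every nonzero proper monomial ideal $I$ is an irredundant intersection of irreducible ideals, and their radicals are the associated primes of $S/I$; see \cite[Section 1.3]{HH}.

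Let $\MQ=(Q_1,\ldots,Q_s)$ be any family of irreducible ideals of $S$. A \emph{cover} for $\MQ$ is a collection of sets with union $X$, each of which is a singleton or is contained in some $\supp Q_j$. Let $c(\MQ)$ be the least number of sets in a cover.

\begin{Lemma}\label{cover}
\begin{enumerate}
\item[(a)] If $\MQ$ is the irredundant irreducible decomposition of $I$, then $c(\MQ)=1+\size I$.
\item[(b)] Removing a generator from one of the $Q_j$ does not decrease $c(\MQ)$.
\item[(c)] Let $T=K[X\setminus\supp Q_i]$ for some $i$. Then any family $\MQ'$ of ideals of $T$ of the form $Q_j\cap T$ satisfies $c(\MQ')\geq c(\MQ)-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The $n-h$ variables which lie in no support can only be covered by singletons. All other sets of a cover can be enlarged to supports, and the least number of supports covering the other $h$ variables is $v$.

(b) A cover for the new family is a cover for $\MQ$.

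(c) A cover for $\MQ'$, together with $\supp Q_i$, is a cover for $\MQ$.
\end{proof}

\section{Removing a generator to bound the Stanley depth}

Let $M$ be a monomial ideal $I$, or the ring $S/I$, which we identify with the span of the monomials outside $I$. A \emph{Stanley decomposition} writes the vector space $M$ as a finite direct sum of spaces $wK[Z]$, where $w$ is a monomial and $Z\subset X$. The inequality $\sdepth M\geq d$ means that there is such a decomposition with $|Z|\geq d$ for all summands. It holds for every $d$ if $M=0$. An empty intersection of ideals is understood to be the whole ring.

\begin{Theorem}\label{main}
Let $\MQ=(Q_1,\ldots,Q_s)$ be any family of irreducible ideals of $S$, and let $I=Q_1\cap\cdots\cap Q_s$. Then $\sdepth I\geq c(\MQ)$. In particular, every nonzero proper monomial ideal $I$ satisfies
\[
\sdepth I\geq 1+\size I.
\]
\end{Theorem}

\begin{proof}
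By Lemma~\ref{cover}(a) it suffices to prove the first assertion. We use induction on the total number of generators of $Q_1,\ldots,Q_s$, for all finite sets $X$ simultaneously. If there are no generators, then $I=0$ or $I=K[X]$, and the assertion holds because $c(\MQ)=|X|$.

Otherwise let $y^b$ have the highest degree among all these generators. We may assume that it is a generator of $Q_1$. Let $Q$ be the ideal generated by the other generators of $Q_1$, and let $T=K[X\setminus\supp Q_1]$. The set $U$ of monomials of $K[\supp Q]$ which are not in $Q$ is finite.

Each monomial outside $Q$ is uniquely a product $uy^kg$ with $u\in U$, $k\geq 0$ and $g$ a monomial of $T$. It lies in $Q_1$ only if $k\geq b$. For $k\geq b$, the maximality of $b$ and (\ref{split}) give, for every $j$,
\[
uy^kg\in Q_j\quad\Longleftrightarrow\quad uy^bg\in Q_j\quad\Longleftrightarrow\quad uy^b\in Q_j\ \text{ or }\ g\in Q_j.
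\]
Therefore, as a vector space,
\begin{equation}\label{dec}
I=(I\cap Q)\oplus\bigoplus_{u\in U}uy^bL_u[y],\qquad\text{where}\quad L_u=\bigcap_{j:\ uy^b\notin Q_j}(Q_j\cap T)\subset T.
\end{equation}

The ideal $I\cap Q=Q\cap Q_2\cap\cdots\cap Q_s$ is given by a family with one generator less. By induction and Lemma~\ref{cover}(b) we have $\sdepth (I\cap Q)\geq c(\MQ)$.

The family which gives $L_u$ also has fewer generators, since $j=1$ does not occur in it. By induction and Lemma~\ref{cover}(c) we can write $L_u=\bigoplus_i w_iK[Z_i]$ with $Z_i\subset X\setminus\supp Q_1$ and $|Z_i|\geq c(\MQ)-1$. Then
\[
uy^bL_u[y]=\bigoplus_i uy^bw_iK[Z_i\cup\{y\}],
\]
and $|Z_i\cup\{y\}|\geq c(\MQ)$. Substituting in (\ref{dec}) completes the proof.
\end{proof}

The next example compares (\ref{dec}) with the splitting of the variables.

\begin{Example}
Let $I=(x_1,x_2^2)\cap(x_2,x_3^2)\cap(x_3,x_1^2)\subset K[x_1,x_2,x_3]$, so that $\size I=1$. The decomposition of \cite[Proposition 2.1]{HPV} for the splitting set $\{x_1,x_2\}$ contains the summand $x_1x_3^2K[x_3]$, whose Stanley depth is only $1$. By symmetry, the other two components do no better. On the other hand, removing $x_2^2$, $x_3^2$ and $x_1^2$ in this order splits off one summand at each step, and leaves $(x_1)\cap(x_2)\cap(x_3)$. We obtain
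\[
I=x_2^2x_3K[x_2,x_3]\oplus x_1x_3^2K[x_1,x_3]\oplus x_1^2x_2K[x_1,x_2]\oplus x_1x_2x_3K[x_1,x_2,x_3],
\]
which shows that $\sdepth I\geq 2$.
\end{Example}

\begin{Remark}
The same induction proves Lyubeznik's inequality. List the elements of $U$ as $u_1,\ldots,u_m$ in order of non-increasing degree, and set $M_i=I\cap(Q+(u_1,\ldots,u_i))$. Then $M_0=I\cap Q$ and $M_m=I$. The module $M_i/M_{i-1}$ is annihilated by the variables in $\supp Q$, and over $T[y]$ it is isomorphic to $L_{u_i}[y]$ up to a shift. Hence, inductively, $I$ has a finite filtration whose factors are shifts of rings $S/P$, where $P$ is a monomial prime with $\dim S/P\geq c(\MQ)$. The depth lemma now gives $\depth I\geq c(\MQ)$.
\end{Remark}

\section{The Stanley depth of the residue class ring}

The bound for $S/I$ follows by applying Theorem~\ref{main} to ideals in fewer variables.

\begin{Corollary}
Let $I\subset S$ be a nonzero proper monomial ideal. Then
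\[
\sdepth S/I\geq\size I.
\]
\end{Corollary}

\begin{proof}
Let $\MQ=(Q_1,\ldots,Q_s)$ be the irredundant irreducible decomposition of $I$. Put $T_i=K[X\setminus\supp Q_i]$, and let $U_i$ be the finite set of monomials of $K[\supp Q_i]$ which are not in $Q_i$. Each monomial outside $Q_i$ is uniquely a product $ug$ with $u\in U_i$ and $g$ a monomial of $T_i$. We sort the monomials outside $I$ by the first $Q_i$ which does not contain them. By (\ref{split}) this gives
\[
S/I=\bigoplus_{i=1}^s\bigoplus_{u\in U_i}uL_{i,u},\qquad\text{where}\quad L_{i,u}=\bigcap_{j<i:\ u\notin Q_j}(Q_j\cap T_i)\subset T_i.
\]
By Theorem~\ref{main} and parts (c) and (a) of Lemma~\ref{cover}, each ideal $L_{i,u}$ of $T_i$ has Stanley depth at least $c(\MQ)-1=\size I$.
\end{proof}

\end{document}
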